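\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem*{question}{Question}

\begin{document}
\title{Growth rates of determinants of sparse zero-one matrices and finite projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an $n\times n$ zero-one matrix with at most $kn$ ones, where $k\geq 3$. We prove that
$$|\det A|\leq\left(k(k-1)^{k(k-1)/2}\right)^{n/(k^2-k+1)},$$
with equality if and only if, up to row and column permutations, $A$ is a direct sum of incidence matrices of projective planes of order $k-1$. In particular, a matrix with at most $3n$ ones has determinant at most $24^{n/7}$. This answers a question arising from work of Bruhn and Rautenbach, of Scheinerman, and of Araujo, Balogh and Wang.

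For integer $k$, the bound gives the exact growth rate of the maximal determinant precisely when a projective plane of order $k-1$ exists. It also yields bounds on the torsion of abelian groups with short relations and on the torsion in the homology of simplicial complexes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $k\geq 2$ be a real number. We will write $d_k(n)$ for the largest value of $|\det A|$ over all $n\times n$ zero-one matrices $A$ with at most $kn$ ones. Hadamard's Inequality gives $d_k(n)\leq k^{n/2}$, and taking direct sums gives $d_k(m+n)\geq d_k(m)d_k(n)$. So, by Fekete's Lemma, the \textit{growth rate}
$$c_k=\lim_{n\rightarrow\infty}d_k(n)^{1/n}=\sup_n\, d_k(n)^{1/n}$$
exists and is at most $\sqrt{k}$. Define
$$\beta_k=\left(k(k-1)^{k(k-1)/2}\right)^{1/(k^2-k+1)}.$$
If there is a projective plane of order $k-1$, then its incidence matrix shows that $c_k\geq\beta_k$. For example, the Fano plane gives $c_3\geq\beta_3=24^{1/7}>1.574$. This leads to the following problem.

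\begin{question}[see \cite{ABW}, \cite{BR} and \cite{Sch}]
Is $d_3(n)\leq 24^{n/7}$ for all $n$? More generally, does $c_k$ equal $\beta_k$ whenever there is a projective plane of order $k-1$?
\end{question}

A classical bound of Ryser \cite{Ryser} is attained by symmetric designs, but for fixed $k$ it gives only $c_k\leq\sqrt{k}$. Bruhn and Rautenbach \cite{BR} proved that $c_2\leq 6^{1/6}$ and conjectured that $d_2(n)\leq 2^{n/3}$. Shitov \cite{Shitov} lowered their bound to $3^{1/4}$. Scheinerman \cite{Sch} showed that $c_k<\sqrt{k}$ for every integer $k\geq 3$. Araujo, Balogh and Wang \cite{ABW} then proved that a matrix with at most $n+j$ ones has determinant at most $2^{j/3}$. This settles the case $k=2$ and gives $c_3\leq 2^{2/3}<1.588$. As far as we are aware, $c_k$ has not previously been determined for any $k\geq 3$.

We answer both parts of the question affirmatively. In Section \ref{sec:upper} we will show that $d_k(n)\leq\beta_k^n$ for every real $k\geq 3$ and every $n$. In Section \ref{sec:equality} we will determine the matrices that attain this bound, and show that, for integer $k\geq 3$, $c_k=\beta_k$ if and only if a projective plane of order $k-1$ exists.

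Our main inequality resembles one of McCourt \cite{McC}, who bounded the orders of groups associated with spherical triangulations by a product of degrees, discounted by a sum of local terms. Section \ref{sec:background} describes this idea, the connection with abelian groups, and the tools that we need.

\section{Background and motivation}
\label{sec:background}

\subsection{Projective planes}
\label{sec:planes}

Let $k\geq 3$ be an integer and let $v=k^2-k+1$. A \textit{projective plane of order $k-1$} is a set of $v$ points with a collection of $k$-subsets, called lines, such that each pair of points lies on exactly one line. There are then $v$ lines, and $k$ of them pass through each point. Such a plane exists whenever $k-1$ is a prime power.

Let $P$ be the incidence matrix of such a plane, with rows indexed by points. Then $PP^T=(k-1)I+J$, where $J$ is the all-ones matrix. This matrix has eigenvalue $k^2$ once and eigenvalue $k-1$ with multiplicity $v-1$. Hence
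$$|\det P|=k(k-1)^{(v-1)/2}=\beta_k^v.$$

\subsection{Abelian groups with short relations}
\label{sec:groups}

The groups studied in \cite{McC} are given by relations of the form $r+c+s=0$, so their relation matrices are zero-one matrices with three ones in each row. The following consequence of the Smith normal form links such groups to determinants.

\begin{observation}
\label{obs:torsion}
Let $Q$ be an $m\times n$ integer matrix of rank $\rho\geq 1$. The order of the torsion subgroup of $\bZ^n/\bZ^mQ$ is the greatest common divisor of the $\rho\times\rho$ minors of $Q$. In particular, it is at most the absolute value of any nonzero $\rho\times \rho$ minor.
\end{observation}

To include homology groups we will allow some signs. Call a matrix $A=[a_{ij}]$ with entries in $\{0,1,-1\}$ \textit{coherent} if, for any two rows $i$ and $l$, the nonzero products $a_{ij}a_{lj}$ all have the same sign. Zero-one matrices are coherent. So are the boundary matrices of a simplicial complex, as two $d$-faces share at most one $(d-1)$-face. Coherence is preserved by passing to a submatrix and by replacing entries with zeros.

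\subsection{Discounted degree products}

Let $D$ be a connected Eulerian digraph with a root $u_0$. In \cite{McC}, following Rib\'o Mor \cite{Ribo}, each vertex other than $u_0$ selects an incoming arc at random. Suen's Inequality then shows that the determinant of the reduced Laplacian of $D$ is at most
$$\exp\left(-\sum_{\gamma}p_\gamma\right)\prod_{u\neq u_0}\deg(u),$$
where $p_\gamma$ is the probability that the directed cycle $\gamma$ is selected. McCourt keeps only the contributions of short facial cycles and optimises the resulting expression over the possible degrees.

We will prove an inequality of the same shape for an arbitrary coherent matrix. Each row selects one of its nonzero entries at random, and the local obstruction is that two rows select the same column. The selection is not uniform, but is weighted so that each column is selected once on average.

A \textit{nonzero diagonal} of a square matrix is a set of nonzero entries, one from each row and one from each column. A nonzero square matrix has \textit{total support} if each of its nonzero entries lies on a nonzero diagonal.

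\begin{theorem}[Sinkhorn \& Knopp \cite{SK}]
\label{thm:SK}
Let $[a_{ij}]$ be a nonnegative square matrix with total support. Then there are positive numbers $x_i$ and $y_j$ such that every row and every column of $[x_ia_{ij}y_j]$ sums to one.
\end{theorem}

Such scalings are a standard tool for estimating permanents, see \cite{LSW}. The hypothesis costs us nothing, because an entry on no nonzero diagonal occurs in no nonzero term of the determinant.

\begin{observation}
\label{obs:prune}
Let $A$ be nonsingular. Replacing every entry that lies on no nonzero diagonal with zero gives a matrix with total support and the same determinant.
\end{observation}

We will compare the weighted selection with the uniform one by the following lemma, in which $0\ln 0=0$.

\begin{lemma}
\label{lem:pinsker}
If $(w_1,\ldots,w_r)$ is a probability vector, then
$$-\sum_j w_j\ln w_j\leq\ln r-\left(\sum_j w_j^2-\frac1r\right).$$
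\end{lemma}
\begin{proof}
Let $\Delta=\sum_j|w_j-1/r|$. Pinsker's Inequality \cite[Lemma 11.6.1]{CT} states that $\ln r+\sum_jw_j\ln w_j\geq\Delta^2/2$. The numbers $w_j-1/r$ sum to zero, so each has absolute value at most $\Delta/2$. Hence $\Delta^2/2\geq\sum_j(w_j-1/r)^2=\sum_jw_j^2-1/r$.
\end{proof}

\subsection{A quadratic bound for the logarithm}

A general determinant involves cancellation and does not count the selections with some property. So we need a spectral estimate. We use the Gauss--Radau bound for the logarithm, which was applied to determinants by Bai and Golub \cite{BG}. A related moment argument was used by van Dam, Haemers and Koolen \cite{DHK} to show that incidence graphs of projective planes maximise the energy per vertex among regular graphs of a given degree. Our matrices need not be regular, so we will use a different quadratic at each row.

For $0<t<1$ define
$$\kappa(t)=\int_0^\infty\frac{dy}{(1+y)^2(1+ty)}.$$
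As $\int_0^\infty(1+y)^{-2}\,dy=1$, we have $0<\kappa(t)<1$. Moreover, $\kappa$ is decreasing and convex.

\begin{lemma}
\label{lem:log}
Let $0<t<1$ and $0<z\leq 1$. Then
\begin{equation}
\label{equa:kappa}
\kappa(t)=\frac{1-t+t\ln t}{(1-t)^2}
\end{equation}
and
$$\ln z\leq\ln t+\frac{z-t}{t}-\frac{\kappa(t)}{t}(z-t)^2-\frac13(z-t)^2(1-z)^2.$$
\end{lemma}
\begin{proof}
We have $\ln z-\ln t=(z-t)\int_0^\infty\frac{du}{(t+u)(z+u)}$ and $\frac1t=\int_0^\infty\frac{du}{(t+u)^2}$. Hence
$$\ln z=\ln t+\frac{z-t}{t}-(z-t)^2F(z),\quad\text{where } F(z)=\int_0^\infty\frac{du}{(t+u)^2(z+u)}.$$
Substituting $u=ty$ gives $F(1)=\kappa(t)/t$, so setting $z=1$ yields (\ref{equa:kappa}). Finally,
$$F(z)-F(1)=\int_0^\infty\frac{(1-z)\,du}{(t+u)^2(z+u)(1+u)}\geq\int_0^\infty\frac{(1-z)\,du}{(1+u)^4}\geq\frac{(1-z)^2}{3}.\qedhere$$
\end{proof}

\section{Establishing the upper bound}
\label{sec:upper}

We begin by defining the contribution of a row with $r$ nonzero entries. For $\frac12\leq\tau<1$ and real $r\geq 1$, let $g_\tau(r)=\kappa(\tau/r)/\tau$ and
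$$b_\tau(r)=\ln r+\ln\tau+\frac1\tau-1-\frac{g_\tau(r)}{r}\left((1-\tau)^2+1-\frac1r\right).$$
Note that $g_\tau$ is increasing and that $0<g_\tau(r)<2$. By (\ref{equa:kappa}), $b_\tau(1)=0$.

Suppose that $k\geq 2$ and $\tau=1-1/k$, and put $t=(k-1)/k^2$. Then $(1-\tau)^2+1-1/k=1-t$. So, again by (\ref{equa:kappa}),
\begin{equation}
\label{equa:value}
\begin{split}
b_{1-1/k}(k)&=\ln(k-1)+\frac{1-(1-t)\kappa(t)}{k-1}\\
&=\ln(k-1)+\frac{\ln(k^2/(k-1))}{k^2-k+1}=2\ln\beta_k.
\end{split}
\end{equation}

Now let $A=[a_{ij}]$ be a nonsingular coherent $n\times n$ matrix with total support. For each $i$, let $r_i$ be an integer that is at least the number of nonzero entries in row $i$, and let $R$ be the diagonal matrix with entries $r_i$.

Apply Theorem \ref{thm:SK} to $[\,|a_{ij}|\,]$ and write $w_{ij}=x_i|a_{ij}|y_j$. We think of $w_{ij}$ as the probability that row $i$ selects column $j$. Define
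$$N=[\,a_{ij}\sqrt{x_iy_j}\,],\qquad G=NN^T,\qquad M=R^{-1/2}GR^{-1/2}.$$
Then $N_{ij}^2=w_{ij}$, the matrix $G$ is positive definite, and $G_{ii}=1$ for all $i$. We record three properties of these matrices.

First, $\det G=(\det A)^2\prod_ix_i\prod_jy_j$. As the rows and columns of $[w_{ij}]$ sum to one, $\sum_{i,j}w_{ij}\ln w_{ij}=\sum_i\ln x_i+\sum_j\ln y_j$. Also $\ln\det M$ is the trace of $\ln M$. So, writing $H_i=-\sum_jw_{ij}\ln w_{ij}$,
\begin{equation}
\label{equa:det}
2\ln|\det A|=\sum_i\big(H_i+\ln r_i+(\ln M)_{ii}\big).
\end{equation}

Second, for any real vector $\xi$, the Cauchy--Schwarz Inequality gives
$$\xi^TG\xi=\sum_j\Big(\sum_iN_{ij}\xi_i\Big)^2\leq\sum_j\Big(\sum_iw_{ij}\Big)\Big(\sum_{i:\,a_{ij}\neq0}\xi_i^2\Big)\leq\sum_ir_i\xi_i^2.$$
Hence all the eigenvalues of $M$ lie in $(0,1]$.

Third, for $i\neq l$ let $p_{il}=\sum_jw_{ij}w_{lj}$. This is the probability that rows $i$ and $l$, selecting independently, choose the same column. As $A$ is coherent, the nonzero terms of $G_{il}=\sum_jN_{ij}N_{lj}$ have a common sign. Hence, writing $S_i=\sum_jw_{ij}^2$,
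\begin{equation}
\label{equa:collisions}
G_{il}^2\geq p_{il}\qquad\text{and}\qquad\sum_{l\neq i}p_{il}=\sum_jw_{ij}(1-w_{ij})=1-S_i.
\end{equation}

For each row choose $\tau_i$ with $\frac12\leq\tau_i<1$, and let $t_i=\tau_i/r_i$ and $g_i=g_{\tau_i}(r_i)$. With $e_i$ the $i$th standard basis vector, define
\begin{align*}
X_i&=\tfrac13\|(M-t_iI)(M-I)e_i\|^2,\\
Y_i&=\frac{g_i}{r_i}\sum_{l\neq i}(G_{il}^2-p_{il}),\\
Z_i&=\left(1-\frac{g_i}{r_i}\right)\left(S_i-\frac1{r_i}\right).
\end{align*}
All three are nonnegative. For $Z_i$, note that $S_i\geq1/r_i$, with equality if $r_i=1$, and that $g_i<r_i$ if $r_i\geq 2$. We keep track of these error terms for use in Section \ref{sec:equality}.

\begin{lemma}
\label{lem:main}
Suppose that $(g_i-g_l)(r_i-r_l)\geq0$ for all $i$ and $l$; in particular, this holds if the $\tau_i$ are all equal. Then
$$2\ln|\det A|\leq\sum_i\big(b_{\tau_i}(r_i)-X_i-Y_i-Z_i\big).$$
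\end{lemma}
\begin{proof}
Fix $i$. The inequality of Lemma \ref{lem:log}, with $t=t_i$, holds at every eigenvalue of $M$. So, by the spectral theorem, it holds between the $(i,i)$ entries when $M$ is substituted for $z$. We have $M_{ii}=1/r_i$, $\kappa(t_i)/t_i=r_ig_i$ and
$$\big((M-t_iI)^2\big)_{ii}=\frac{(1-\tau_i)^2}{r_i^2}+\sum_{l\neq i}\frac{G_{il}^2}{r_ir_l}.$$
Therefore
\begin{equation}
\label{equa:row}
\ln r_i+(\ln M)_{ii}\leq\ln\tau_i+\frac1{\tau_i}-1-\frac{g_i}{r_i}(1-\tau_i)^2-\sum_{l\neq i}\frac{g_i}{r_l}G_{il}^2-X_i.
\end{equation}

By hypothesis,
$$\left(\frac{g_i}{r_l}+\frac{g_l}{r_i}\right)-\left(\frac{g_i}{r_i}+\frac{g_l}{r_l}\right)=\frac{(g_i-g_l)(r_i-r_l)}{r_ir_l}\geq0.$$
As $G$ is symmetric, this and (\ref{equa:collisions}) give
$$\sum_i\sum_{l\neq i}\frac{g_i}{r_l}G_{il}^2\geq\sum_i\frac{g_i}{r_i}\sum_{l\neq i}G_{il}^2=\sum_i\left(\frac{g_i}{r_i}(1-S_i)+Y_i\right).$$
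Summing (\ref{equa:row}) over $i$ and using (\ref{equa:det}), we see that $2\ln|\det A|$ is at most
$$\sum_i\left(H_i+\ln\tau_i+\frac1{\tau_i}-1-\frac{g_i}{r_i}\big((1-\tau_i)^2+1-S_i\big)-X_i-Y_i\right).$$
Row $i$ of $[w_{ij}]$ has at most $r_i$ nonzero entries. So $H_i\leq\ln r_i-(S_i-1/r_i)$, by Lemma \ref{lem:pinsker}. Writing $1-S_i=(1-1/r_i)-(S_i-1/r_i)$ completes the proof.
\end{proof}

It remains to optimise over the numbers $r_i$. The function $b_\tau$ need not be concave near $r=1$, but at the integers it lies below the tangent that we need.

\begin{lemma}
\label{lem:tangent}
Let $k\geq3$ be real, let $\tau=1-1/k$, and let $\ell(r)=2\ln\beta_k+b_\tau'(k)(r-k)$. Then $b'_\tau(k)>0$, and $b_\tau(r)\leq\ell(r)$ for every positive integer $r$, with equality only if $r=k$.
\end{lemma}
\begin{proof}
Let $c=1+1/k^2$. From the definition of $\kappa$,
$$b_\tau(r)=\ln r+\ln\tau+\frac1\tau-1-\frac1\tau\int_0^\infty\frac{c-1/r}{r+\tau y}\,\frac{dy}{(1+y)^2}.$$
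Write $q=r/(r+\tau y)$, so that $0<q\leq1$. Differentiating with respect to $r$,
\begin{align*}
b_\tau'(r)&=\frac1r+\frac1{\tau r^3}\int_0^\infty\big((cr-1)q^2-q\big)\frac{dy}{(1+y)^2},\\
b_\tau''(r)&=-\frac1{r^2}+\frac2{\tau r^4}\int_0^\infty\big(q+q^2-(cr-1)q^3\big)\frac{dy}{(1+y)^2}.
\end{align*}

First, suppose that $r\geq2$. Then $cr-1\geq1$ and $q+q^2-q^3=1-(1-q)(1-q^2)\leq1$. As $\tau r^2\geq8/3$, it follows that
$$b_\tau''(r)\leq-\frac1{r^2}+\frac2{\tau r^4}<0.$$
So $b_\tau$ is strictly concave on $[2,\infty)$. By (\ref{equa:value}), $\ell$ is its tangent at $k$. This proves the required inequality for $r\geq2$.

Next we estimate the slope. The expression $(ck-1)q^2-q$ is at least $-1$. It is convex in $q$, so it is at most $\max\{0,ck-2\}=k\tau^2$. Hence
$$0<\frac1k-\frac1{\tau k^3}\leq b_\tau'(k)\leq\frac1k+\frac\tau{k^2}<\frac49.$$

Finally, consider $r=1$. The $3\times3$ matrix $J-I$ has total support, row sums two and determinant two. So Lemma \ref{lem:main} gives $2\ln2\leq3b_\tau(2)$. Thus
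$$\ell(1)=\ell(2)-b'_\tau(k)>\tfrac23\ln2-\tfrac49>0=b_\tau(1).\qedhere$$
\end{proof}

\begin{theorem}
\label{thm:upper}
Let $k\geq3$ be real and let $A$ be a coherent $n\times n$ matrix with at most $kn$ nonzero entries. Then
$$|\det A|\leq\beta_k^n.$$
In particular, $d_k(n)\leq\beta_k^n$, and $d_3(n)\leq24^{n/7}$.
\end{theorem}
\begin{proof}
We may assume that $A$ is nonsingular and, by Observation \ref{obs:prune}, that it has total support. Let $r_i$ be the number of nonzero entries in row $i$, and take every $\tau_i$ to be $\tau=1-1/k$. As $\ell$ is increasing and $\sum_ir_i\leq kn$, we have $\sum_i\ell(r_i)\leq2n\ln\beta_k$. So, by Lemma \ref{lem:main},
\begin{equation}
\label{equa:deficit}
2n\ln\beta_k-2\ln|\det A|\geq\sum_i\big(\ell(r_i)-b_\tau(r_i)\big)+\sum_i(X_i+Y_i+Z_i).
\end{equation}
By Lemma \ref{lem:tangent}, every term on the right is nonnegative.
\end{proof}

We now return to the groups of Section \ref{sec:groups}.

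\begin{corollary}
\label{cor:groups}
\begin{enumerate}[(i)]
\item Suppose that a finitely generated abelian group is presented by $m$ relations, each stating that a sum of three distinct generators is zero. Then its torsion subgroup has order at most $24^{m/7}$. This is attained whenever $7$ divides $m$.
\item Let $d\geq2$ and let $K$ be a simplicial complex on $n$ vertices. Then the torsion subgroup of $H_{d-1}(K;\bZ)$ has order at most $\beta_{d+1}^{\binom{n-1}{d}}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), the relation matrix has rank at most $m$, so the bound follows from Observation \ref{obs:torsion} and Theorem \ref{thm:upper}. Disjoint copies of the Fano plane attain it.

For (ii), the torsion subgroup of $H_{d-1}(K;\bZ)$ is that of the cokernel of the boundary map on $d$-chains. The matrix of this map is coherent and has $d+1$ nonzero entries for each $d$-face. Its rank is at most $\binom{n-1}{d}$, the rank for the full simplex. The same two results now apply with $k=d+1$.
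\end{proof}

Kalai \cite{Kalai} obtained the bound $(\sqrt{d+1})^{\binom{n-2}{d}}$ for $\mathbb{Q}$-acyclic complexes. For fixed $d$, part (ii) reduces the base of the exponential; when $d=2$ it falls from $\sqrt3$ to $24^{1/7}$. We do not claim that (ii) is sharp.

When the row sums are not too small we can let $\tau_i$ vary from row to row. This gives an analogue for determinants of Br\'egman's bound \cite{Breg} for permanents.

\begin{theorem}
\label{thm:rows}
Let $r_1,\ldots,r_n\geq16$ be integers, and let $A$ be a coherent $n\times n$ matrix with at most $r_i$ nonzero entries in row $i$. Then
$$|\det A|\leq\prod_{i=1}^n\beta_{r_i}.$$
\end{theorem}
\begin{proof}
As before, assume that $A$ is nonsingular and has total support. Take $\tau_i=1-1/r_i$. Then $g_i=f(1/r_i)$, where $f(x)=\kappa(x-x^2)/(1-x)$. By Lemma \ref{lem:main} and (\ref{equa:value}), it suffices to show that $f$ is decreasing on $(0,1/16]$.

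Let $0<x\leq1/16$ and $t=x-x^2$. By (\ref{equa:kappa}),
$$-\kappa'(t)=\frac{(1+t)\ln(1/t)-2(1-t)}{(1-t)^3}.$$
As $\kappa$ is convex, $-\kappa'(t)\geq-\kappa'(1/16)>5/4$. Also $\kappa(t)<1$ and $(1-x)(1-2x)\geq105/128>4/5$. Hence
$$(1-x)^2f'(x)=(1-x)(1-2x)\kappa'(t)+\kappa(t)<0.\qedhere$$
\end{proof}

\section{Attaining the upper bound}
\label{sec:equality}

In this section we show that the error terms in (\ref{equa:deficit}) can only be small if a projective plane is present.

Let $k\geq3$ be an integer and let $A$ be a nonsingular zero-one matrix with total support. We use the notation of Section \ref{sec:upper}, with $r_i$ the sum of row $i$ and with every $\tau_i$ equal to $\tau=1-1/k$. Two distinct rows are \textit{adjacent} if they have a one in a common column. Distances and components refer to this graph on the rows. The entries of $M$ are nonnegative and, for $i\neq l$, $M_{il}>0$ if and only if $i$ and $l$ are adjacent.

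Fix $\delta>0$, depending only on $k$, such that
$$\delta<\frac{1}{3k^4(k+1)^4}\qquad\text{and}\qquad\delta<\frac{2g_\tau(k)}{k(k+1)^2}.$$
Call row $i$ \textit{good} if $r_i=k$ and $X_i+Y_i+Z_i\leq\delta$, and \textit{bad} otherwise.

\begin{lemma}
\label{lem:local}
Each column has ones in at most $k$ good rows. If every row at distance at most two from row $i$ is good, then the rows in the component of $i$, together with the columns that they meet, form the incidence matrix of a projective plane of order $k-1$.
\end{lemma}
\begin{proof}
Let $l$ be a good row. As $1-g_\tau(k)/k>1/3$,
$$\sum_{j:\,a_{lj}=1}\left(w_{lj}-\frac1k\right)^2=S_l-\frac1k\leq3\delta<\frac{1}{k^2(k+1)^2}.$$
So $\frac1{k+1}<w_{lj}<\frac1{k-1}$ whenever $a_{lj}=1$. The columns of $[w_{ij}]$ sum to one. Hence each column meets at most $k$ good rows, and a column that meets only good rows meets exactly $k$ of them.

If two good rows $l$ and $m$ shared two columns, then $G_{lm}^2-p_{lm}\geq2/(k+1)^2$, and so $Y_l>\delta$. Thus two good rows share at most one column. If they share one, then $M_{lm}\geq1/(k(k+1))$.

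Now suppose that every row at distance at most two from $i$ is good. By the above, $i$ and each of its neighbours has exactly $k(k-1)$ neighbours. Suppose that some row $l$ is at distance exactly two from $i$, and let $m$ be a common neighbour. As $M_{li}=0$, coordinate $l$ of $(M-t_iI)(M-I)e_i$ equals
$$(M^2)_{li}\geq M_{lm}M_{mi}\geq\frac1{k^2(k+1)^2}.$$
Then $X_i>\delta$, a contradiction.

So the component of $i$ consists of $k^2-k+1$ rows, each adjacent to all the others. Any two of these rows share exactly one column, and each column that meets them does so in exactly $k$ rows. Taking the rows as points and the columns as lines gives the required plane.
\end{proof}

\begin{theorem}
\label{thm:equality}
Let $k\geq3$ be real and let $A$ be an $n\times n$ zero-one matrix with at most $kn$ ones. Then $|\det A|=\beta_k^n$ if and only if $k$ is an integer and, up to row and column permutations, $A$ is a direct sum of incidence matrices of projective planes of order $k-1$.
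\end{theorem}
\begin{proof}
Such direct sums attain the bound, by Section \ref{sec:planes}. Conversely, suppose that $|\det A|=\beta_k^n$, and let $A'$ be the matrix obtained from $A$ by Observation \ref{obs:prune}. For $A'$, every term on the right of (\ref{equa:deficit}) is zero. By Lemma \ref{lem:tangent}, every row of $A'$ has sum $k$. So $k$ is an integer and $A'$ has $kn$ ones, which forces $A'=A$. Every row is good, and the result follows by applying Lemma \ref{lem:local} to each component.
\end{proof}

\begin{theorem}
\label{thm:rate}
Let $k\geq3$ be an integer. If there is a projective plane of order $k-1$, then $c_k=\beta_k$. Otherwise $c_k<\beta_k$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:upper}, $c_k\leq\beta_k$. If a plane exists, then equality holds, by Section \ref{sec:planes}.

So suppose that $c_k=\beta_k$. For each $n$ choose a matrix with total support that attains $d_k(n)$. The left side of (\ref{equa:deficit}) is then $o(n)$. The difference $\ell(r)-b_\tau(r)$ is positive at every positive integer $r\neq k$. It grows linearly in $r$, as $\ell$ has positive slope and $b_\tau(r)=\ln r+O(1)$. Hence there is an $\eta>0$, depending only on $k$, such that $\ell(r)-b_\tau(r)\geq\eta r$ for all positive integers $r\neq k$.

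It follows from (\ref{equa:deficit}) that the rows with $r_i\neq k$ contain $o(n)$ ones in total, and that only $o(n)$ rows have $X_i+Y_i+Z_i>\delta$. So the bad rows contain $o(n)$ ones. Each column meets at most $k$ good rows. Hence only $o(n)$ good rows are adjacent to a bad row, and each good row has at most $k^2$ good neighbours. Therefore only $o(n)$ rows are at distance at most two from a bad row.

For large $n$, some row thus satisfies the hypothesis of Lemma \ref{lem:local}, and so a projective plane of order $k-1$ exists.
\end{proof}

For example, $c_3=24^{1/7}$, $c_4=2916^{1/13}$ and $c_5=(5\cdot4^{10})^{1/21}$. On the other hand $c_7<\beta_7$, as there is no projective plane of order six \cite{BruckRyser}. Our argument does not determine $c_k$ when no plane exists, and we do not know whether the condition $r_i\geq16$ in Theorem \ref{thm:rows} can be relaxed to $r_i\geq2$.

\end{document}
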